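\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Chiodo formulas and the heat equation]{Chiodo formulas, the heat equation, and topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lewa\'nski, Popolitov, Shadrin, and Zvonkine that the topological recursion on the curve $x=\log z-z^r$, $y=z^s$ computes the intersection numbers of Chiodo classes. Chiodo's formula and the loop equations lead to the same heat operator applied to the same initial function, and the comparison comes down to Stirling's formula and a finite geometric sum. The proof uses no cohomological field theories and no sums over graphs, and it treats all $r$ and $s$ at once.
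\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Topological recursion}
A spectral curve is a Riemann surface equipped with two functions $x,y$ and a bidifferential $B$. The recursion of Chekhov, Eynard, and Orantin~\cite{EO} builds from it a family of symmetric differentials $\cW_{g,n}$ by taking residues at the critical points of~$x$. For the simplest spectral curve, the Airy curve, the coefficients of $\cW_{g,n}$ are the intersection numbers of $\psi$-classes on $\oM_{g,n}$. This is one of the forms of the Witten--Kontsevich theorem.

\subsection{Chiodo's formula}
The $r$-th roots of $\omega_{\log}^{\otimes s}(-\sum a_ix_i)$ form a proper moduli stack over $\oM_{g,n}$. Chiodo~\cite{Chiodo} wrote the Chern character of the derived push-forward of the universal root as a sum of three terms, which involve the $\kappa$-classes, the $\psi$-classes, and the boundary. The total Chern class of minus this push-forward gives a class on $\oM_{g,n}$, known as the \emph{Chiodo class}. For $r=s=1$ it is the total Chern class of the dual Hodge bundle.

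\subsection{Chiodo classes and topological recursion}
The main theorem of~\cite{LPSZ} concerns the curve
\begin{equation}\label{eq:curve}
\Sigma=\CP,\qquad x=\log z-z^r,\qquad y=z^s .
\end{equation}
It states (see Theorem~\ref{thm:main} for the formula) that

\medskip
\noindent
\emph{the Taylor coefficients of $\cW_{g,n}$ in the coordinate $e^x$ are, up to explicit factors, the integrals of the Chiodo classes against $\prod_j(1-\frac{\mu_j}r\psi_j)^{-1}$.}
\medskip

\noindent
For $s=r$ this is the link between the recursion for orbifold Hurwitz numbers~\cite{BHLM,DLN} and the formula of Johnson, Pandharipande, and Tseng~\cite{JPT}. The goal of this paper is to prove the theorem directly.

\subsection{Earlier proofs}
The case $r=s=1$ was treated in~\cite{Eyn11}, the case $s=1$ in~\cite{SSZ}, all $s\geq1$ in~\cite{LPSZ}, and negative $s$ in~\cite{Gia}. The proof in~\cite{LPSZ} rests on the general correspondence between topological recursion and semi-simple cohomological field theories~\cite{E,DOSS}. One presents the Chiodo classes through the Givental group action, computes the $R$-matrix of the curve in the canonical frame, passes to the flat frame, and expands a basis of auxiliary differentials. The cases $s\leq r$ and $s>r$ are handled separately, according to whether $y$ is compatible with the $R$-matrix.

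The correspondence itself has been revisited several times, see~\cite{Mil,BS,CN} and, most recently, the proof by Xiong and Zhou~\cite{XZ} via Virasoro constraints. These works offer other routes to the correspondence, but leave the remaining steps in place.

\subsection{The heat equation}
We do not quote the correspondence. We pair $\cW_{g,n}$ with germs of functions at the critical points and identify the resulting numbers in three steps.
\begin{enumerate}
\item Switching on the boundary term of Chiodo's formula is a heat flow. It starts from the generating function of the intersection numbers of $\psi$- and $\kappa$-classes.
\item The same function solves the loop equations on $r$ unrelated discs, and switching on the regular part of $B$ is also a heat flow.
\item The two heat operators are equal.
\end{enumerate}
The theorem then follows by taking truncated exponential series as the germs.

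Besides the basic properties of the recursion, we take four facts for granted: Chiodo's formula together with the description of the boundary of the space of roots, the Witten--Kontsevich theorem, the formula that trades $\kappa$-classes for extra marked points, and Stirling's series. The earlier proof depends on all four as well. What we no longer need are the Givental group, the graph sums, the $R$-matrix and its two frames, the compatibility condition with its two cases, and the expansion of the auxiliary differentials.

\subsection{Further remarks}
Several ideas below are borrowed. Reading a Grothendieck--Riemann--Roch formula as a differential equation goes back to~\cite{FP} and, for $r$-th roots, to~\cite{CZ}; Lemma~\ref{lem:chiodo} is the operator version of~\cite[Corollary~4]{JPPZ}. The equivalence of the recursion and the loop equations is from~\cite{BEO}. The three lemmas of Section~\ref{sec:TR} together amount to an operator form of Eynard's formula~\cite{E}, and their statements are not new. The idea of conjugating Virasoro constraints by a heat operator appears in the work of Kostov and Orantin~\cite{KO} and is the basis of~\cite{XZ}, where two explicit recursions for the coefficients are then compared. We conjugate a single generating operator, so no coefficient has to be computed. The Gamma integral of Lemma~\ref{lem:stirling} is used in~\cite{Eyn11,SSZ,LPSZ}, and Lemma~\ref{lem:edge} is an explicit instance of the factorization of the Laplace transform of $B$ found in~\cite{E}.

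What is new, as far as we know, is the direct comparison of the two heat operators, with no $R$-matrix in between, and the use of the test functions of Lemma~\ref{lem:test} in place of the auxiliary differentials.

\subsection{Plan of the paper}
Sections~\ref{sec:chiodo}, \ref{sec:TR}, and~\ref{sec:curve} carry out the three steps above, in this order. The theorem is stated and proved at the end of Section~\ref{sec:curve}.

\section{Chiodo classes}\label{sec:chiodo}

In this Section we turn Chiodo's formula into a heat equation. The integers $r\geq1$ and $s$ are fixed throughout.

\subsection{Definition}
For $2g-2+n>0$ and $\vec a\in\Z^n$, let $\oM^{r,s}_{g;\vec a}$ be the space of $r$-th roots of $\omega_{\log}^{\otimes s}(-\sum a_ix_i)$, with universal curve $\pi$ and universal root~$\cS$. This space depends only on $\vec a$ modulo $r$. If $\sum a_i\equiv s(2g-2+n) \pmod r$, the forgetful map $\epsilon$ to $\oM_{g,n}$ has degree $r^{2g-1}$; otherwise the space is empty. The $\psi$- and $\kappa$-classes are pulled back by $\epsilon$. The Chiodo class is
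\[
\C_{g,n}(r,s;\vec a)=\epsilon_*c(-R^*\pi_*\cS)=\epsilon_*\exp\sum_{m\geq1}(-1)^m(m-1)!\,\ch_m(R^*\pi_*\cS).
\]
By~\cite[Theorem 1.1.1]{Chiodo},
\begin{align*}
(m+1)!\,\ch_m(R^*\pi_*\cS)={}&B_{m+1}(\tfrac sr)\,\kappa_m-\sum_{i=1}^nB_{m+1}(\tfrac{a_i}r)\,\psi_i^m\\
&+\frac r2\sum_{a=0}^{r-1}B_{m+1}(\tfrac ar)\,j_{a*}\frac{\psi^m-(-\psi')^m}{\psi+\psi'} .
\end{align*}
Here $B_m$ are the Bernoulli polynomials. The source of the boundary map $j_a$ parametrizes curves with a chosen node whose first and second branches have remainders $a$ and $-a$, and $\psi,\psi'$ are the cotangent classes of these branches. We need two standard properties of $j_a$, see~\cite[Section~1.2]{JPPZ}.
\begin{itemize}
\item[(B1)] Normalization at the node maps the source of $j_a$ with degree one to the disjoint union of $\oM^{r,s}_{g-1;\vec a,a,-a}$ and of the products $\oM^{r,s}_{g_1;\vec a_{I_1},a}\times\oM^{r,s}_{g_2;\vec a_{I_2},-a}$ over all ordered stable splittings of the genus and the markings.
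\item[(B2)] The normal bundle of $j_a$ has first Chern class $-(\psi+\psi')/r$.
\end{itemize}

For $a\in\Z$ put
\[
\rho_a(\psi)=\sum_{m\geq1}(-1)^{m-1}\frac{B_{m+1}(\frac ar)}{m(m+1)}\,\psi^m,\qquad G_a(\psi)=e^{\rho_a(\psi)} .
\]
We have $\rho_0=\rho_r$, and $\rho_{r-a}(\psi)=-\rho_a(-\psi)$ because $B_m(1-t)=(-1)^mB_m(t)$. For a series $\rho(\psi)$ we write $\rho(\kappa)$ for the result of replacing each $\psi^m$ by $\kappa_m$. Chiodo's formula now reads
\begin{equation}\label{eq:chiodo}
c(-R^*\pi_*\cS)=e^{\beta-\rho_s(\kappa)}\prod_{i=1}^nG_{a_i}(\psi_i),
\end{equation}
where
\[
\beta=-\frac r2\sum_{a=0}^{r-1}j_{a*}\frac{\sigma_a}{\psi+\psi'},\qquad \sigma_a=\rho_a(\psi)+\rho_{r-a}(\psi').
\]

\subsection{The heat equation}
Let $P$ be the set of $r$-th roots of unity and $A$ the algebra of functions of $p\in P$, with its basis $p^a$, $a\in\Z/r\Z$. We define symmetric multilinear forms on $A[[\psi]]$, depending on a parameter $\tau$, by
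\[
\langle p^{a_1}\phi_1,\dots,p^{a_n}\phi_n\rangle_g^\tau=r^{2-2g}\int_{\oM^{r,s}_{g;\vec a}}e^{\tau\beta-\rho_s(\kappa)}\prod_{i=1}^n\phi_i(\psi_i),\qquad \phi_i\in\bbC[[\psi]].
\]
At $\tau=1$, Equation~\eqref{eq:chiodo} gives
\begin{equation}\label{eq:tau1}
\langle p^{a_1}G_{a_1}\phi_1,\dots,p^{a_n}G_{a_n}\phi_n\rangle_g^1=r^{2-2g}\int_{\oM_{g,n}}\C_{g,n}(r,s;\vec a)\prod_{i=1}^n\phi_i(\psi_i).
\end{equation}
At $\tau=0$ the integrand is a pull-back. Since $r^{2-2g}\deg\epsilon=\sum_{p}p^{\sum a_i-s(2g-2+n)}$, for all $\phi_i\in A[[\psi]]$ we have
\begin{equation}\label{eq:tau0}
\langle\phi_1,\dots,\phi_n\rangle_g^0=\sum_{p\in P}p^{-s(2g-2+n)}\int_{\oM_{g,n}}e^{-\rho_s(\kappa)}\prod_{i=1}^n\phi_i|_p(\psi_i).
\end{equation}
The \emph{partition function} of these forms is
\begin{equation}\label{eq:Z}
Z_\tau(\phi)=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\langle\underbrace{\phi,\dots,\phi}_n\rangle_g^\tau .
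\end{equation}
It is a power series in $\hbar$, and each of its coefficients is a polynomial in finitely many coefficients of $\phi$. All partition functions in this paper are of this kind.

We write $\partial_u$ for the derivative along a vector $u$. To a symmetric tensor $E=\sum u_k\otimes u_k'$ in the completed tensor square we attach the operator $\Delta_E=\frac12\sum\partial_{u_k}\partial_{u_k'}$. It lowers the degree of a polynomial, so $e^{\Delta_E}$ acts on partition functions.

\begin{lemma}\label{lem:chiodo}
We have $Z_1=e^{\Delta_E}Z_0$, where
\[
E=\frac1r\sum_{a=0}^{r-1}p^a(p')^{-a}\,\frac{1-G_a(\psi)G_{r-a}(\psi')}{\psi+\psi'} .
\]
\end{lemma}

\begin{proof}
We pull $\beta$ back by $j_a$. The boundary has normal crossings, and the nodes other than the chosen one give the class $\beta$ of the normalized curve (summed over its connected components). The chosen node occurs twice, once for each order of its branches, and by~(B2) each occurrence contributes $\sigma_a/2$. Hence $j_a^*\beta=\beta+\sigma_a$, while $j_a^*\kappa_m=\kappa_m$ with the same convention.

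Let $E_\tau$ be obtained from $E$ by replacing $G_a(\psi)G_{r-a}(\psi')$ with $e^{\tau\sigma_a}$, and write $\partial_\tau E_\tau=\sum u_k\otimes u'_k$. The derivative in $\tau$ inserts $\beta$ into the integral. The projection formula and~(B1) give
\begin{align*}
\partial_\tau\langle\phi^{\otimes n}\rangle^\tau_g=\frac12\sum_k\Big(&\langle\phi^{\otimes n},u_k,u'_k\rangle^\tau_{g-1}\\
&+\sum_{\substack{g_1+g_2=g\\ n_1+n_2=n}}\binom n{n_1}\langle\phi^{\otimes n_1},u_k\rangle^\tau_{g_1}\langle\phi^{\otimes n_2},u'_k\rangle^\tau_{g_2}\Big),
\end{align*}
with unstable terms omitted. The powers of $r$ agree, since $r\cdot r^{2-2g}$ equals both $\frac1r r^{2-2(g-1)}$ and $\frac1rr^{2-2g_1}r^{2-2g_2}$. This identity says that $\partial_\tau Z_\tau=\Delta_{\partial_\tau E_\tau}Z_\tau$. The operators $\Delta$ commute with each other, so $e^{-\Delta_{E_\tau}}Z_\tau$ does not depend on $\tau$. Finally, $E_0=0$ and $E_1=E$.
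\end{proof}

\section{Topological recursion and loop equations}\label{sec:TR}

In this Section we show that the recursion is also solved by a heat operator.

\subsection{General background}
Let $z$ be a coordinate on $\CP$ and $B=\dd z\,\dd z'/(z-z')^2$. Let $\dd x$ be a rational differential whose zeros are simple and form a set $P\subset\bbC$, and let $y$ be holomorphic near $P$ with $\dd y\neq0$ there. Near each $p\in P$ we fix a coordinate $w$ such that $x=x(p)-w^2/2$. A bar denotes the involution $w\mapsto-w$, and $\Res$ denotes the sum of the residues at the points of~$P$. Put $\cW_{0,1}=0$, $\cW_{0,2}=B$, and for $2g-1+n>0$
\begin{align}\label{eq:TR}
\cW_{g,n+1}(z_0,z_1,\dots,z_n)=\Res_z{}&\frac{\int_{\bar z}^zB(z_0,\cdot)}{2(y-\bar y)\,\dd x}\Big(\cW_{g-1,n+2}(z,\bar z,z_1,\dots,z_n)\\ \notag
&+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=\{1,\dots,n\}}}\cW_{g_1,|I_1|+1}(z,z_{I_1})\,\cW_{g_2,|I_2|+1}(\bar z,z_{I_2})\Big).
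\end{align}
For $2g-2+n>0$ the differential $\cW_{g,n}$ is symmetric and rational, with poles only at $P$ in each variable~\cite{EO}. Multiplying $y\,\dd x$ by a constant $c$ multiplies $\cW_{g,n}$ by $c^{2-2g-n}$.

Let $\cO=\bigoplus_{p\in P}\bbC[[w]]$ be the space of functions on the formal discs centered at $P$. The \emph{moments} of $\cW_{g,n}$ are the multilinear forms
\[
\cW_{g,n}[f_1,\dots,f_n]=\Res_{z_1}\cdots\Res_{z_n}f_1(z_1)\cdots f_n(z_n)\,\cW_{g,n},\qquad f_i\in\cO .
\]
Their partition function $Z(f)$ is defined as in~\eqref{eq:Z}, with $n\geq1$.

\subsection{Loop equations}
Let $e_\alpha\in\cO$ run over the monomials $w^k$, $k\geq0$, supported on a single disc. Let $\theta^0_\alpha$ be the form $w^{-k-1}\dd w$ on the same disc, and put $\partial_\alpha=\partial_{e_\alpha}$. For $z$ near $p$ and $z'$ near $p'$, the function
\begin{equation}\label{eq:ell}
\ell=\log(z-z')-\delta_{pp'}\log(w-w')=\sum\ell_{\alpha\alpha'}\,e_\alpha(z)e_{\alpha'}(z')
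\end{equation}
is regular, and it is symmetric once we drop its constant terms. Its derivative in $z$ shows that the rational forms $\theta_\alpha$ in the Taylor expansion
\begin{equation}\label{eq:cauchy}
\frac{\dd z}{z-z'}=\sum_\alpha\theta_\alpha(z)e_\alpha(z')
\end{equation}
have the Laurent expansions $\theta_\alpha=\theta_\alpha^0+\sum_{\alpha'}\ell_{\alpha\alpha'}\dd e_{\alpha'}$. In particular, $\Res e_{\alpha'}\theta_\alpha=\delta_{\alpha\alpha'}$.

We introduce the following operators on functions of $f\in\cO$:
\begin{gather*}
J=\dd f+\hbar^{-1}y\,\dd x,\qquad D=\sum_\alpha\theta_\alpha\partial_\alpha,\qquad
b=-\frac{\dd w^2}{4w^2}+\sum\ell_{\alpha\alpha'}\,\dd e_\alpha\,\dd\bar e_{\alpha'},\\
Q_{y,\ell}=J\bar J+J\bar D+\bar JD+D\bar D+b .
\end{gather*}
Note that $b=B(z,\bar z)$. These formulas make sense for any $y\in\cO$ and any symmetric~$\ell$. For $Z=e^F$ we have
\begin{equation}\label{eq:QZ}
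Z^{-1}Q_{y,\ell}Z=(J+DF)(\bar J+\bar DF)+D\bar DF+b .
\end{equation}
Let $Z=1+O(\hbar)$ be a series in $\hbar$ with polynomial coefficients. We say that $Z$ \emph{solves the loop equations for $(y,\ell)$} if it depends only on the odd part of $f$ and the Laurent series $Q_{y,\ell}Z/\dd x^2$ has no pole on any disc.

\begin{lemma}\label{lem:loop}
For $\ell$ as in~\eqref{eq:ell}, the partition function of the moments solves the loop equations for $(y,\ell)$. It is the only solution, up to a factor independent of $f$.
\end{lemma}

\begin{proof}
We pair~\eqref{eq:TR} with $u\in\cO$ in the variable $z_0$ and with $f$ in $z_1,\dots,z_n$. By~\eqref{eq:cauchy}, this turns $\int_{\bar z}^zB(z_0,\cdot)$ into $u-\bar u$ and $B(z,z_i)$ into $\dd f$. For the stable terms, Cauchy's formula gives $\cW_{g,n}(z,\dots)=\sum_\alpha\theta_\alpha(z)\,\cW_{g,n}[e_\alpha,\dots]$. So the generating series of the expressions in parentheses in~\eqref{eq:TR} is~\eqref{eq:QZ} with $y=0$, and the recursion becomes
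\begin{equation}\label{eq:TRZ}
\partial_uZ=\hbar\Res\frac v{\dd x}\,Q_{0,\ell}Z,\qquad v=\frac{u-\bar u}{2(y-\bar y)} .
\end{equation}
This determines all derivatives of $\log Z$, order by order in $\hbar$. It remains to see that~\eqref{eq:TRZ} is equivalent to the loop equations.

For even $u$ it says that $Z$ depends only on the odd part of $f$. Assume that this holds. Only the terms of $Q_{y,\ell}-Q_{0,\ell}$ that contain $D$ or $\bar D$ contribute to the following residue, and $v$ and $2v\bar y+u$ are even, so
\[
\hbar\Res\frac v{\dd x}(Q_{y,\ell}-Q_{0,\ell})Z=\Res v\,(y\bar D+\bar yD)Z=\partial_{2v\bar y}Z=-\partial_uZ .
\]
Thus~\eqref{eq:TRZ} says that $\Res v\,Q_{y,\ell}Z/\dd x=0$. Here $v$ runs over all even elements of $\cO$, and $Q_{y,\ell}Z/\dd x^2$ is even, so this is the absence of poles.
\end{proof}

\subsection{The solution}
Let $\cG$ be the linear map that sends $w^{2k}\dd w$ to $(2k-1)!!\,\psi^k$ and $w^{2k+1}\dd w$ to $0$, applied on each disc. For $f\in\cO$ put $\hat f=\cG(\dd f)$. Since $\dd x=-w\,\dd w$, one checks on monomials that
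\begin{equation}\label{eq:parts}
\cG(f\,\dd x)=-\psi\hat f .
\end{equation}

We quote two classical results. The Witten--Kontsevich theorem~\cite{W,K}, in the form given in~\cite{EO,Zhou}, states that for the Airy curve $x=-w^2/2$, $y=w$ one has
\[
\cW_{g,n}=\sum_{k_1,\dots,k_n\geq0}\int_{\oM_{g,n}}\prod_{i=1}^n\psi_i^{k_i}\,\frac{(2k_i+1)!!\,\dd w_i}{w_i^{2k_i+2}} .
\]
In other words, its moments are $\int_{\oM_{g,n}}\prod_i\hat f_i(\psi_i)$. Next, for $\rho\in\psi\bbC[[\psi]]$ and $T=\psi(1-e^{\rho})$ one has~\cite{KMZ,MZ}
\begin{equation}\label{eq:kappa}
\sum_{m\geq0}\frac1{m!}\int_{\oM_{g,n+m}}\prod_{i\leq n}\phi_i(\psi_i)\prod_{i>n}T(\psi_i)=\int_{\oM_{g,n}}e^{-\rho(\kappa)}\prod_{i\leq n}\phi_i(\psi_i).
\end{equation}
As $T=O(\psi^2)$, only the terms with $m\leq3g-3+n$ contribute. In particular, the left hand side vanishes if $2g-2+n\leq0$.

\begin{lemma}\label{lem:kappa}
Suppose that $\hat y|_p=c_pe^{\rho(\psi)}$ for all $p\in P$, where $c_p\neq0$ and $\rho(0)=0$. Then the partition function of the forms
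\[
\sum_{p\in P}c_p^{2-2g-n}\int_{\oM_{g,n}}e^{-\rho(\kappa)}\prod_{i=1}^n\hat f_i|_p(\psi_i)
\]
solves the loop equations for $(y,0)$.
\end{lemma}

\begin{proof}
For $\ell=0$ the discs do not interact, so we may assume that there is only one. Rescaling $y$ and $\hbar$ together, we may also assume that $c_p=1$. By Lemma~\ref{lem:loop}, the partition function $e^F$ of the Airy curve solves the loop equations for $(w,0)$. Choose $h$ with $\dd h=(y-w)\,\dd x$ and substitute $f+\hbar^{-1}h$ for $f$ in~\eqref{eq:QZ}. The substitution commutes with $D$ and changes $\dd f+\hbar^{-1}w\,\dd x$ into $\dd f+\hbar^{-1}y\,\dd x$. By~\eqref{eq:parts} we have $\hat h=\psi(1-e^\rho)$. Hence, by~\eqref{eq:kappa}, the substitution involves only finite sums in each order in $\hbar$, and it changes $e^F$ into the partition function in the statement, up to a factor independent of $f$.
\end{proof}

\begin{lemma}\label{lem:heat}
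If $Z$ solves the loop equations for $(y,0)$, then $e^{\Delta_\ell}Z$ solves them for $(y,\ell)$.
\end{lemma}

\begin{proof}
Let $D^0$ and $b^0$ be the values of $D$ and $b$ at $\ell=0$, and put $L=D-D^0$. The operator $\Delta_\ell$ commutes with every $\partial_\alpha$, and $[\Delta_\ell,J]=L$. Therefore
\[
e^{\Delta_\ell}Q_{y,0}\,e^{-\Delta_\ell}=(J+L)(\bar J+\bar L)+(J+L)\bar D^0+(\bar J+\bar L)D^0+D^0\bar D^0+b^0 .
\]
Since $[L,\bar J]=b-b^0$, this equals $Q_{y,\ell}$. The operator $e^{\Delta_\ell}$ does not involve $w$, so it creates no poles, and it preserves the independence of the even part of~$f$.
\end{proof}

\section{Computations with the spectral curve}\label{sec:curve}

In this Section we match the two heat operators and deduce the theorem. We assume that $s\neq0$.

\subsection{Local expansions}
It is convenient to rescale the curve~\eqref{eq:curve}. Put
\[
\zeta=r^{1/r}z,\qquad t=\zeta^r,\qquad X=rx+\log r+1=\log t-t+1,\qquad Y=\frac rs\,\zeta^s .
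\]
Let $\omega_{g,n}$ be the differentials of the curve $(X,Y)$. Since $y\,\dd x=s\,r^{-2-s/r}\,Y\dd X$, those of the curve~\eqref{eq:curve} are
\begin{equation}\label{eq:rescale}
\cW_{g,n}=\big(r^{2+s/r}/s\big)^{2g-2+n}\,\omega_{g,n}.
\end{equation}
We apply Section~\ref{sec:TR} with $(\zeta,X,Y)$ in place of $(z,x,y)$. The zeros of $\dd X=(1-t)\,\dd t/t$ are the $r$-th roots of unity, so $P$ has the same meaning as in Section~\ref{sec:chiodo}, and $\hat f\in A[[\psi]]$ for $f\in\cO$. On every disc we choose $w$ with $X=-w^2/2$ and $t=1+w+O(w^2)$. Then $\zeta=p\,t^{1/r}$ on the disc centered at~$p$.

\begin{lemma}\label{lem:stirling}
For every $a\in\Z$ we have $\cG(\zeta^a\,\dd t/t)=p^aG_a(\psi)$. In particular, $\hat Y=p^sG_s(\psi)$.
\end{lemma}

\begin{proof}
The map $t\mapsto w$ identifies $(0,\infty)$ with the real line. By Laplace's method, $\cG(t^{a/r}\dd t/t)$ is the asymptotic expansion, as $N=1/\psi\to+\infty$, of
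\[
\sqrt{\frac N{2\pi}}\int_0^\infty e^{NX}t^{a/r}\,\frac{\dd t}t=\frac{e^N\,\Gamma(N+\frac ar)}{\sqrt{2\pi}\,N^{N+\frac ar-\frac12}} .
\]
Stirling's series~\cite[Equation 5.11.8]{DLMF} says precisely that the logarithm of the right hand side is asymptotic to $\rho_a(1/N)$. Finally, $\dd Y=\zeta^s\,\dd t/t$.
\end{proof}

\begin{lemma}\label{lem:edge}
The tensor $\hat\ell=\sum\ell_{\alpha\alpha'}\,\hat e_\alpha\otimes\hat e_{\alpha'}$ is equal to the tensor $E$ of Lemma~\ref{lem:chiodo}.
\end{lemma}

\begin{proof}
Let $\dd'$ be the differential in the second variable. By~\eqref{eq:parts},
\[
(\psi+\psi')\,\hat\ell=-(\cG\otimes\cG)(\dd X\,\dd'\ell+\dd\ell\,\dd X').
\]
In the bidifferential on the right, the term $\log(\zeta-\zeta')$ of $\ell$ contributes
\[
\frac{\dd\zeta\,\dd X'-\dd X\,\dd\zeta'}{\zeta-\zeta'}
=\frac{\dd t\,\dd t'}{r\,t\,t'}\cdot\frac{\zeta(1-\zeta'^{\,r})-\zeta'(1-\zeta^r)}{\zeta-\zeta'}
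=\frac{\dd t\,\dd t'}{r\,t\,t'}\Big(1+\sum_{a=1}^{r-1}\zeta^a\zeta'^{\,r-a}\Big),
\]
and the term $-\delta_{pp'}\log(w-w')$ contributes $-\delta_{pp'}\dd w\,\dd w'$. Lemma~\ref{lem:stirling} and the equality $G_0=G_r$ give
\[
(\psi+\psi')\,\hat\ell=\delta_{pp'}-\frac1r\sum_{a=0}^{r-1}p^a(p')^{-a}\,G_a(\psi)G_{r-a}(\psi').
\]
It remains to substitute $\delta_{pp'}=\frac1r\sum_{a=0}^{r-1}p^a(p')^{-a}$.
\end{proof}

\begin{proposition}\label{prop:moments}
For $n\geq1$, $2g-2+n>0$, and all $f_1,\dots,f_n\in\cO$ we have
\[
\omega_{g,n}[f_1,\dots,f_n]=\langle\hat f_1,\dots,\hat f_n\rangle_g^1 .
\]
\end{proposition}

\begin{proof}
By Equation~\eqref{eq:tau0} and Lemmas~\ref{lem:kappa} and~\ref{lem:stirling}, the function $Z_0(\hat f)$ solves the loop equations for $(Y,0)$. By the chain rule and Lemmas~\ref{lem:edge} and~\ref{lem:chiodo},
\[
e^{\Delta_\ell}\big(Z_0(\hat f)\big)=\big(e^{\Delta_E}Z_0\big)(\hat f)=Z_1(\hat f).
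\]
So $Z_1(\hat f)$ solves the loop equations for $(Y,\ell)$, by Lemma~\ref{lem:heat}. By Lemma~\ref{lem:loop} it is the partition function of the moments, up to a factor independent of $f$. We take logarithms, compare the terms of degree $n$ in $f$ and $2g-2+n$ in $\hbar$, and polarize.
\end{proof}

\subsection{Expansion at the origin}
For an integer $\mu\geq1$ put $\nu=\mu/r$, $m=\floor{\nu}$, and $a=r(m+1)-\mu$. Thus $a=r-r\langle\mu/r\rangle$, where $\langle\cdot\rangle$ is the fractional part. We have $e^{-\mu x}=r^\nu\zeta^{-\mu}e^{\nu t}$, and we truncate the exponential:
\[
f_\mu=\zeta^{-\mu}\sum_{k=0}^m\frac{(\nu t)^k}{k!} .
\]
This is a polynomial in $1/\zeta$, and $e^{-\mu x}-r^\nu f_\mu$ is holomorphic at $\zeta=0$.

\begin{lemma}\label{lem:test}
We have $\displaystyle\hat f_\mu=-\frac{\nu^{m+1}}{m!}\cdot\frac{p^aG_a(\psi)}{1-\nu\psi}$.
\end{lemma}

\begin{proof}
The derivative of the truncated exponential is the same sum without its last term. Therefore
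\[
\dd f_\mu=-\nu f_\mu\,\dd X-\frac{\nu^{m+1}}{m!}\,\zeta^a\,\frac{\dd t}t .
\]
We apply $\cG$ and use Equation~\eqref{eq:parts} and Lemma~\ref{lem:stirling}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r\geq1$, $s\neq0$, $n\geq1$, and $2g-2+n>0$. The correlation differentials of the curve~\eqref{eq:curve} have the following expansion at $z_1=\dots=z_n=0$, where $x_j=x(z_j)$:
\begin{align*}
\cW_{g,n}={}&\sum_{\mu_1,\dots,\mu_n=1}^\infty\dd_1\otimes\cdots\otimes\dd_n\ e^{\sum_{j=1}^n\mu_jx_j}\\
&\times\int_{\oM_{g,n}}\frac{\C_{g,n}\big(r,s;r-r\langle\frac{\mu_1}r\rangle,\dots,r-r\langle\frac{\mu_n}r\rangle\big)}{\prod_{j=1}^n(1-\frac{\mu_j}r\psi_j)}\\
&\times\prod_{j=1}^n\frac{(\frac{\mu_j}r)^{\floor{\mu_j/r}}}{\floor{\frac{\mu_j}r}!}
\times\frac{r^{2g-2+n+\frac{(2g-2+n)s+\sum_{j=1}^n\mu_j}r}}{s^{2g-2+n}} .
\end{align*}
\end{theorem}

\begin{proof}
The function $e^x=ze^{-z^r}$ is a local coordinate at $z=0$, where $\cW_{g,n}$ is holomorphic in each variable. To extract the coefficient of $\dd e^{\mu x}$ in one variable, we multiply by $e^{-\mu x}/\mu$ and take the residue at the origin. In this residue we can replace $e^{-\mu x}$ by $r^\nu f_\mu$. The product $f_\mu\cW_{g,n}$ has poles only at the origin and at $P$, so the residue at the origin is minus the sum of the residues at $P$. Hence the coefficient of $\dd_1\otimes\cdots\otimes\dd_n\,e^{\sum\mu_jx_j}$ is
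\[
\cW_{g,n}[f_{\mu_1},\dots,f_{\mu_n}]\,\prod_{j=1}^n\Big(-\frac{r^{\nu_j}}{\mu_j}\Big).
\]
By Equation~\eqref{eq:rescale}, Proposition~\ref{prop:moments}, Lemma~\ref{lem:test}, and Equation~\eqref{eq:tau1}, it equals
\[
\Big(\frac{r^{2+s/r}}s\Big)^{2g-2+n}r^{2-2g}\prod_{j=1}^nr^{\nu_j-1}\frac{\nu_j^{m_j}}{m_j!}
\int_{\oM_{g,n}}\frac{\C_{g,n}(r,s;a_1,\dots,a_n)}{\prod_{j=1}^n(1-\nu_j\psi_j)} .
\]
The total exponent of $r$ is $(1+\frac sr)(2g-2+n)+\sum_j\nu_j$, as claimed.
\end{proof}

\begin{remark}
Since $\rho_0=\rho_r$, Equation~\eqref{eq:chiodo} shows that the Chiodo classes for $s=0$ and $s=r$ coincide. So the case $s=0$ is covered by the curve with $y=z^r$, as in~\cite{LPSZ}.
\end{remark}

\begin{remark}
Other test functions give other expansions. For $f=\zeta^a$ we have $\hat f=\frac arp^aG_a$, so for arbitrary integers $a_1,\dots,a_n$ Proposition~\ref{prop:moments} gives
\[
\omega_{g,n}[\zeta^{a_1},\dots,\zeta^{a_n}]=r^{2-2g-n}\,a_1\cdots a_n\int_{\oM_{g,n}}\C_{g,n}(r,s;a_1,\dots,a_n).
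\]
Taking all $a_i$ negative, we see that the Taylor coefficients of $\omega_{g,n}$ in the global coordinate $\zeta$ are, up to simple factors, integrals of Chiodo classes with no $\psi$-classes.
\end{remark}

\end{document}
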